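\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cellularity of $KGL$ and $MGL$ by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Isaksen proved that the motivic spectra $KGL$ and $MGL$ are
cellular. We give a short proof that treats both spectra at once. It
glues together the standard charts of a Grassmannian, following an idea
of Wendt, and its only geometric input is an observation about the
minors of a matrix. Neither homotopy purity nor descent for hypercovers
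is used.
\end{abstract}

\maketitle

\section{Introduction}

The cellular motivic spectra are those generated by the spheres
$S^{p,q}$ under homotopy colimits. They were introduced by Dugger and
Isaksen \cite{DI}, and they are useful because bigraded homotopy groups
detect the weak equivalences between them. The central theorem of that
paper says that the algebraic $K$-theory spectrum $KGL$ and the
algebraic cobordism spectrum $MGL$ are cellular
\cite[Thms.~6.2 and 6.4]{DI}.

Here we prove that theorem directly from the definitions of the two
spectra. There are three steps:

\begin{enumerate}
\item Order the standard charts $U_I$ of a Grassmannian by the sum of
the elements of $I$. Each chart meets the union of the earlier ones in
the complement of a coordinate subspace (Lemma~\ref{lem:minors}).
\item The same is true in the total space of the tautological bundle,
if the complement of the zero section is put first. So both the
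Grassmannian and the Thom space have finite filtrations whose quotients
are wedges of spheres (Proposition~\ref{prop:thom}).
\item Passing to colimits gives the theorem (Theorem~\ref{thm:main}).
\end{enumerate}

Section~\ref{se:cells}, which is not needed for the theorem, reads off
the cells and their attaching maps. The K\"unneth theorems of \cite{DI}
do not depend on the cellularity of these two spectra, and we do not
revisit them.

\subsection{Earlier proofs}
The proof in \cite{DI} first shows, by induction, that the general
linear groups and the Stiefel varieties are stably cellular. It then
descends to the Grassmannian along the \v{C}ech nerve of the frame
bundle, using descent for hypercovers and the closure of stable
cellularity under products. A second descent handles the complement of
the zero section in the tautological bundle.

Wendt showed that Schubert cells can be used instead, if one filters by
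open subsets. He does this in two ways. The first
\cite[Prop.~2.2]{W} applies the homotopy purity theorem to each stratum
and then trivializes the normal bundle. The later proofs for $MGL$ in
\cite[App.~A]{BKWX} and \cite[Thm.~4.5]{G} also go through the Schubert
stratification; see \cite{RSO} and \cite{HV} for hermitian and
equivariant relatives. This route needs purity or localization to
identify the quotients as Thom spaces over the strata, and then a
reason for those Thom spaces to be spheres. In \cite{BKWX} the reason
is the triviality of vector bundles on affine space over a field. Over
a general base it is the fact that a Thom spectrum depends only on a
class in homotopy $K$-theory.

Wendt's second argument \cite[Prop.~3.7]{W} is the closest to ours, and
the idea of gluing in affine charts is his. Starting from the
Bia{\l}ynicki-Birula and Bruhat decompositions of a flag variety $G/P$,
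he attaches a translate of the big cell for each stratum. In
\cite[Prop.~4.1]{W} he pulls these gluings back to $G$. For the zero
bundle, our Proposition~\ref{prop:thom} is essentially his result.

We add two observations. First, the gluing works for a Thom space when
it is done in the total space, relative to the complement of the zero
section. Thus $MGL$ takes no more work than $KGL$. Second, a filtration
defined by charts is open by construction, so nothing has to be known
about the strata or their closures. The resulting proof needs no purity
theorem, no triviality theorem for vector bundles, no decomposition
theorem for flag varieties, and no hypercovers.

\subsection{Background}\label{se:background}
The base may be any Noetherian scheme of finite Krull dimension. It is
a field in \cite{DI}; the extension to other bases is known (see
\cite[\S2]{Hy}).

A motivic space is a simplicial Nisnevich sheaf on smooth schemes over
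the base. For $A\subseteq X$ we write $X/A$ for the pointed quotient
sheaf, so that $X/\emptyset=X_+$. Put $T=\A^1/(\A^1-0)$, and let $T^c$
be its $c$th smash power. A spectrum is a sequence of pointed motivic
spaces $X_r$ with maps $T\wedge X_r\to X_{r+1}$. Using presheaves,
$\mathbb{P}^1$-spectra or symmetric spectra gives Quillen equivalent
theories with the same spheres \cite{J}, and hence the same notion of
cellularity.

We use the following foundational facts, from \cite[\S\S2.2, 3.2]{MV},
\cite[\S2]{J} and \cite{Ho}.

\begin{enumerate}
\item[(a)] The cofibrations of motivic spaces are the monomorphisms.
Hence quotients are homotopy cofibers, and wedges and increasing unions
are homotopy colimits. Smash products preserve weak equivalences, and
$\Sigma^\infty$ preserves weak equivalences and homotopy colimits.
\item[(b)] Affine spaces are contractible, and
$\A^c/(\A^c-0)\cong T^c\simeq S^{2c,c}$.
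\item[(c)] Homotopy colimits of spectra can be computed levelwise. A
map that is a weak equivalence in all sufficiently high levels is a
stable equivalence. The spectrum $(*,\dots,*,A,T\wedge A,\dots)$, with
$A$ in level $r$, is a model for $\Sigma^{-2r,-r}\Sigma^\infty A$.
\end{enumerate}

\section{Cellular objects and open covers}

We recall the definition from \cite[\S2]{DI}, and prove two standard
formal lemmas.

\begin{defn}
The \textsl{cellular} spectra form the smallest class that contains
$S^{p,q}$ for all $p,q\in\Z$ and is closed under stable equivalences
and homotopy colimits. A pointed motivic space $A$ is \textsl{stably
cellular} when $\Sigma^\infty A$ belongs to this class.
\end{defn}

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item If $X\to Y\to Z$ is a homotopy cofiber sequence of spectra with
$X$ and $Z$ cellular, then $Y$ is cellular.
\item If every space $X_r$ of a spectrum $X$ is stably cellular, then
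$X$ is cellular.
\end{enumerate}
\end{lemma}

\begin{proof}
Each suspension $\Sigma^{p,q}$ permutes the spheres and preserves
homotopy colimits, so it preserves cellularity. This gives (1), since
$Y$ is the homotopy cofiber of a map $\Sigma^{-1,0}Z\to X$.

For (2), let $L_r=(X_0,\dots,X_r,T\wedge X_r,T^2\wedge X_r,\dots)$. By
\ref{se:background}(c) this spectrum is equivalent to
$\Sigma^{-2r,-r}\Sigma^\infty X_r$, so it is cellular. In each level
$s$ the sequence $L_0\to L_1\to\cdots$ is eventually constant with
value $X_s$. Its homotopy colimit is therefore $X$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let a smooth scheme $X$ be covered by open subschemes
$V,U_1,\dots,U_s$, with $U_a\cap U_b\subseteq V$ for $a\neq b$. Then
\[
\bigvee_a U_a/(U_a\cap V)\longrightarrow X/V
\]
is an isomorphism of sheaves.
\end{lemma}

\begin{proof}
We check this on stalks, that is, on points with values in a henselian
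local ring $R$. A map $\operatorname{Spec}R\to X$ lands in an open
subscheme exactly when the closed point does. So each element of
$X(R)-V(R)$ lies in exactly one $U_a(R)$.
\end{proof}

\section{Grassmannians and Thom spaces}

Fix $0\le r\le n$ and put $N=r(n-r)$. Let $\gamma_{r,n}$ be the
tautological bundle on the Grassmannian $\Gr_r(\A^n)$ of $r$-planes.

For $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,n\}$, let $U_I$ be the open
set of planes that project isomorphically onto the coordinates in $I$.
These charts cover $\Gr_r(\A^n)$. A plane in $U_I$ is the row space of
a unique $r\times n$ matrix $x=(x_{ij})$, with rows indexed by
$i\in I$, whose columns in $I$ form the identity matrix. The entries
$x_{ij}$ with $j\notin I$ identify $U_I$ with $\A^N$, and the rows of
$x$ trivialize $\gamma_{r,n}$ over $U_I$. The plane lies in another
chart $U_J$ exactly when the minor of $x$ on the columns $J$ is
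invertible.

Call $x_{ij}$ a \textsl{left entry} if $j\notin I$ and $j<i$. Row $i_a$
has $i_a-a$ left entries, so their total number is
\[
w(I)=(i_1+\dots+i_r)-(1+\dots+r).
\]
We call this the \textsl{weight} of $I$. For example, when $n=5$ and
$I=\{2,4\}$, the left entries are the three bullets in
\[
\begin{bmatrix}
\bullet&1&*&0&*\\
\bullet&0&\bullet&1&*
\end{bmatrix}.
\]

\begin{lemma}\label{lem:minors}
Let $x$ be a point of $U_I$ with values in a field.
\begin{enumerate}
\item If some left entry of $x$ is nonzero, then $x$ lies in a chart of
smaller weight.
\item If all left entries of $x$ are zero, then every other chart
containing $x$ has larger weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_{ij}$ be a nonzero left entry, and form $J$ from $I$ by
replacing $i$ with $j$. The minor on the columns $J$ is $\pm x_{ij}$,
and $w(J)<w(I)$.

(2) In this case $x_{ij}=0$ whenever $j<i$. If the minor on the columns
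$J$ is nonzero, so is some term in its expansion. That term gives a
bijection $\sigma\colon I\to J$ with $\sigma(i)\ge i$ for all $i$.
Hence $J=I$ or $w(J)>w(I)$.
\end{proof}

For a vector bundle $\xi$ with total space $E$, write $E^\times$ for
the complement of the zero section. The Thom space is
$\Th(\xi)=E/E^\times$. The Thom space of the zero bundle on $X$ is
$X_+$.

\begin{prop}\label{prop:thom}
Let $\xi$ be a vector bundle of rank $m$ on $\Gr_r(\A^n)$ that is
trivial over each $U_I$. There is a filtration
$*=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_N=\Th(\xi)$ with
\[
F_d/F_{d-1}\simeq\bigvee_{w(I)=d}S^{2(m+d),\,m+d}.
\]
In particular, $\Gr_r(\A^n)_+$ and $\Th(\gamma_{r,n})$ are stably
cellular.
\end{prop}

\begin{proof}
Let $E_I\cong\A^m\times\A^N$ be the part of $E$ over $U_I$, and define
\[
W_d=E^\times\cup\bigcup_{w(I)\le d}E_I,
\qquad F_d=W_d/E^\times.
\]
The $W_d$ are open in $E$, with $W_{-1}=E^\times$ and $W_N=E$.

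Suppose $w(I)=d$. By Lemma~\ref{lem:minors}, a point of $E_I$ lies
outside $W_{d-1}$ exactly when its $m$ fiber coordinates and its $d$
left entries all vanish. By part (2) of that lemma, such a point lies
in no other $E_J$ of weight $d$. So Lemma~\ref{lem:glue} applies, and
$F_d/F_{d-1}=W_d/W_{d-1}$ is the wedge over $w(I)=d$ of the spaces
\begin{equation}\label{eq:cell}
\frac{E_I}{E_I\cap W_{d-1}}
\cong\frac{\A^{m+d}\times\A^{N-d}}{(\A^{m+d}-0)\times\A^{N-d}}
\cong T^{m+d}\wedge\A^{N-d}_+
\xrightarrow{\ \sim\ }T^{m+d}.
\tag{$*$}
\end{equation}
This proves the first claim. By Lemma~\ref{lem:formal}(1) and
induction, each $F_d$ is stably cellular. For the last claim take
$\xi=0$ and $\xi=\gamma_{r,n}$.
\end{proof}

\begin{remark}
The left entries vanish exactly when $x$ is in reduced row echelon
form, so Lemma~\ref{lem:minors} is the classical linear algebra behind
Schubert cells. The cover $\{U_I\}$ is also considered in
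\cite[Rem.~4.5]{DI}, where the obstacle is the complexity of its
multiple intersections. Ordering the charts avoids those intersections,
much as in a shelling of a simplicial complex.
\end{remark}

\section{The spectra $KGL$ and $MGL$}

We recall Voevodsky's definitions \cite[\S\S6.2, 6.3]{V}, which are the
ones used in \cite{DI}. There are commuting closed embeddings
\begin{align*}
\alpha&\colon\Gr_r(\A^n)\to\Gr_r(\A^{n+1}), & P&\mapsto P\oplus0,\\
\beta&\colon\Gr_r(\A^n)\to\Gr_{r+1}(\A^{1+n}), & P&\mapsto\A^1\oplus P.
\end{align*}
The $r$th space of $MGL$ is $MGL_r=\colim_n\Th(\gamma_{r,n})$, formed
along $\alpha$. The structure maps come from
$\beta^*\gamma_{r+1,n+1}=\mathcal{O}\oplus\gamma_{r,n}$. Every space of
$KGL$ is weakly equivalent to $\Z\times BGL$, where
$BGL=\colim_r\colim_n\Gr_r(\A^n)$. We will not need the structure maps
of $KGL$.

\begin{thm}[Dugger--Isaksen]\label{thm:main}
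The spectra $KGL$ and $MGL$ are cellular.
\end{thm}

\begin{proof}
Increasing unions are homotopy colimits, so $MGL_r$ and $BGL_+$ are
stably cellular by Proposition~\ref{prop:thom}. The space
$\Z\times BGL$ is the cofiber of the inclusion
\[
S^{0,0}\longrightarrow(\Z\times BGL)_+=\bigvee_{\Z}BGL_+
\]
given by its basepoint, so it is stably cellular too. Now apply
Lemma~\ref{lem:formal}(2).
\end{proof}

\section{Cells and attaching maps}\label{se:cells}

The filtration in Proposition~\ref{prop:thom} is compatible with
$\alpha$ and $\beta$. It therefore gives $MGL$ the cells that one
expects from the Schubert cell structure on $MU$.

\begin{prop}
The spectrum $MGL$ is the union of subspectra
$*=M^{-1}\subseteq M^0\subseteq M^1\subseteq\cdots$ such that
$M^d/M^{d-1}$ is stably equivalent to a wedge of copies of $S^{2d,d}$,
one for each partition of $d$.
\end{prop}

\begin{proof}
Associate to $I$ the partition formed by the nonzero numbers $i_a-a$.
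This is a bijection from $r$-element sets of positive integers of
weight $d$ to partitions of $d$ with at most $r$ parts.

The map $\alpha$ sends $U_I$ into $U_I$, appending a zero column to
$x$. The map $\beta$ sends $U_I$ into $U_{\{1\}\cup(I+1)}$, replacing
$x$ by the block matrix
$\left[\begin{smallmatrix}1&0\\0&x\end{smallmatrix}\right]$. Neither
map changes the partition or the list of left entries, read row by row.
On tautological bundles, $\alpha$ keeps the $r$ fiber coordinates,
while $\beta$ keeps them and puts the coordinate of $\mathcal{O}$ in
front.

It follows that the spaces $M^d_r=\colim_nF_d\Th(\gamma_{r,n})$ form a
subspectrum $M^d$, and the union of the $M^d$ is $MGL$. It also follows
that the projections \eqref{eq:cell}, with the fiber coordinates listed
first, commute with $\alpha$ and with the structure maps. They define a
map of spectra
\[
M^d/M^{d-1}\longrightarrow\bigvee_{\lambda}\Sigma^\infty T^d,
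\]
where $\lambda$ runs over the partitions of $d$. In level $r$ this is a
weak equivalence onto the summands for which $\lambda$ has at most $r$
parts. For $r\ge d$ these are all the summands, so the map is a stable
equivalence.
\end{proof}

A pointed motivic space is \textsl{unstably cellular} if it lies in the
class generated by the spaces $S^{p,q}$, $p\ge q\ge0$, under weak
equivalences and pointed homotopy colimits. Adding the charts one at a
time gives the analogue of \cite[Prop.~3.7]{W} for Thom spaces.

\begin{prop}
For $r\ge1$, the spaces $\Th(\gamma_{r,n})$ and $MGL_r$ are unstably
cellular.
\end{prop}

\begin{proof}
Keep the notation from the proof of Proposition~\ref{prop:thom}, with
$\xi=\gamma_{r,n}$, and list the sets $I$ in order of nondecreasing
weight. Fix $I$ of weight $d$, and let $V$ be the union of $E^\times$
and the earlier $E_J$. That proof shows that
\[
E_I\cap V=E_I\cap W_{d-1}\cong(\A^{r+d}-0)\times\A^{N-d}.
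\]
Take as basepoint the point with all coordinates $1$. It lies in
$E^\times$ because $r\ge1$.

The sheaf $V\cup E_I$ is the pushout of $V$ and $E_I$ along their
intersection. So $(V\cup E_I)/E^\times$ is the pushout of the pointed
diagram
\[
E_I\longleftarrow E_I\cap V\longrightarrow V/E^\times.
\]
The left map is a monomorphism into a contractible space, and we obtain
a homotopy cofiber sequence
\[
\A^{r+d}-0\longrightarrow V/E^\times\longrightarrow(V\cup E_I)/E^\times.
\]
Its first term is a sphere, since $\A^c-0\simeq S^{2c-1,c}$ for $c\ge1$
\cite[Ex.~3.2.20]{MV}. Induction along the list proves the claim for
$\Th(\gamma_{r,n})$, and $MGL_r$ is an increasing union of these
spaces.
\end{proof}

\end{document}
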